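\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\title[Log-Concavity in the Coinvariant Algebra]{Equivariant Log-Concavity of the Coinvariant Algebra in Almost All Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R^0,\ldots,R^N$, where $N=\binom n2$, be the graded pieces of the coinvariant algebra of the symmetric group $S_n$. Gui conjectured that $R^{i-1}\otimes R^{i+1}$ always embeds in $R^i\otimes R^i$, and proved this in a bounded number of degrees at each end. We prove it in all degrees with at most $O(n^{3/2})$ possible exceptions. More precisely, if $i\le j$ lie between $Cn^{3/2}$ and $N-Cn^{3/2}$, where $C$ is an absolute constant, then every irreducible representation occurs strictly more often in $R^i\otimes R^j$ than in $R^{i-1}\otimes R^{j+1}$. The order $n^{3/2}$ is best possible for this strict inequality. We also prove the conjecture within distance $n/4$ of either end.
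\end{abstract}
\maketitle

\section*{Introduction}

One representation of $S_n$ embeds in another exactly when the difference of their Frobenius characteristics is \emph{Schur-positive}, that is, has non-negative coefficients in the Schur basis. Differences of ordinary products of Schur functions have received much attention, and strong log-concavity theorems are known for them \cite{LPP, Sp}. Tensor products of representations of $S_n$ lead instead to differences of Kronecker products, about which far less is known.

A graded representation $\bigoplus_i V^i$ is \emph{equivariantly log-concave} if $V^{i-1}\otimes V^{i+1}$ embeds in $V^i\otimes V^i$ for every $i$. This notion is due to Gedeon, Proudfoot and Young \cite{GPY}. Matherne, Miyata, Proudfoot and Ramos \cite{MMPR} used representation stability to establish it in low degrees for the cohomology of configuration spaces. Gui and Xiong \cite{GX} established it for polynomial and exterior algebras.

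We consider the coinvariant algebra $R=R^0\oplus\cdots\oplus R^N$ of $S_n$, where $N=\binom n2$. This is the cohomology ring of the variety of complete flags in $\CC^n$. The dimension of $R^i$ is the number of permutations with $i$ inversions, and these numbers form a log-concave sequence. Write $r_i$ for the Frobenius characteristic of $R^i$ and $*$ for the Kronecker product. Gui \cite{G} proposed the following.\vspace{.05in}

\noindent{\bf Conjecture:} For all $n$ and $0<i<N$, the symmetric function
\begin{equation}\label{diff}
r_i*r_i-r_{i-1}*r_{i+1}
\end{equation}
is Schur-positive.\vspace{.05in}

Using representation stability and a computer, Gui proved this for $i\le 3$ and $i\ge N-3$. We know of no earlier result that covers a number of degrees growing with $n$. We prove the following.\vspace{.05in}

\noindent{\bf Theorem:} \textit{There is an absolute constant $C$ such that \eqref{diff} is Schur-positive whenever
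\[\min(i,N-i)\le n/4\qquad\text{or}\qquad \min(i,N-i)\ge Cn^{3/2}.\]}

Thus the conjecture holds for a proportion $1-O(n^{-1/2})$ of the degrees. We do not settle the remaining degrees. In each of the two ranges we also compare $r_i*r_j$ with $r_{i-1}*r_{j+1}$, and we show that the Schur coefficients of \eqref{diff} increase towards the middle degree.

In the second range we use the saddle point method. Local expansions were used to prove log-concavity of Mahonian numbers near the middle degree by Canfield, Janson and Zeilberger \cite{CJZ}. For the trivial representation, our generating function is the joint distribution of the inversion number and the major index. Its asymptotic normality is due to Baxter and Zeilberger \cite{BZ}, and Swanson \cite{Sw} reproved it from a formula of Roselle \cite{Ro}.

Our setting has two further difficulties. All irreducible representations must be treated at once, and away from the middle degree the identity permutation no longer dominates the character sum. We overcome both by showing that the sum has no zeros in a suitable complex region. The argument is Dobrushin's induction for polymer models \cite{D}, carried out in the group algebra of $S_n$.

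Section 1 fixes notation and gives the generating function of the multiplicities. Section 2 treats symmetry and the stable range, states the main theorem, and derives the theorem above from it. In section 3 we find the zero-free region, and in section 4 we bound the generating function outside of it. The main theorem is proved in section 5. Section 6 comments on the degrees that remain open.

\section{Preliminaries}

\subsection{Characters and Schur functions}
We follow \cite[Chapter 7]{EC2}. For $\la\vdash n$, let $S^\la$ be the irreducible representation of $S_n$ with Frobenius characteristic $s_\la$. Its character is $\chi^\la$ and its dimension is $f^\la$. We write $\gamma\in\sigma$ if $\gamma$ is a cycle of the permutation $\sigma$, fixed points included, and $|\gamma|$ for the length of $\gamma$.

If $Y$ is a sum of monomials in $q$ and $t$, then $s_\la[Y]$ is the Schur function evaluated at these monomials. Call a power series in $q,t$ a \emph{$GL_2$-character} if each of its homogeneous components is the character of a polynomial representation of $GL_2$. Products of $GL_2$-characters are $GL_2$-characters, and so is $s_\la[Y]$ if $Y$ is one. The irreducible characters are $(qt)^a(q^m+q^{m-1}t+\cdots+t^m)$. Hence every $GL_2$-character $\sum a_{i,j}q^it^j$ satisfies
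\begin{equation}\label{gl2}
a_{i-1,j+1}\le a_{i,j}\qquad\text{for } i\le j.
\end{equation}

\subsection{The coinvariant algebra}
The algebra $R$ is the quotient of $\CC[x_1,\ldots,x_n]$ by the ideal generated by the symmetric polynomials without constant term. Put $(q)_n=\prod_{k=1}^n(1-q^k)$. The graded trace of $\sigma$ on $R$ is the polynomial
\begin{equation}\label{trace}
\chi_q(\sigma)=\sum_i q^i\tr(\sigma\,|\,R^i)=\frac{(q)_n}{\prod_{\gamma\in\sigma}(1-q^{|\gamma|})};
\end{equation}
see \cite{St}. Let $g_\la(i,j)$ be the multiplicity of $S^\la$ in $R^i\otimes R^j$, where $R^i=0$ unless $0\le i\le N$. The coefficient of $s_\la$ in \eqref{diff} is
\[d_\la(i)=g_\la(i,i)-g_\la(i-1,i+1).\]
By \eqref{trace} and the power sum expansion of $s_\la$,
\begin{equation}\label{gf}
\begin{split}
\sum_{i,j}g_\la(i,j)q^it^j&=\frac1{n!}\sum_{\sigma\in S_n}\chi^\la(\sigma)\chi_q(\sigma)\chi_t(\sigma)\\
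&=(q)_n(t)_n\,s_\la\!\left[\frac1{(1-q)(1-t)}\right].
\end{split}
\end{equation}

\subsection{Separating the identity permutation}
Set $q=e^{-z}$ and $t=e^{-w}$, and denote the resulting entire function \eqref{gf} by $F_\la(z,w)$. Let
\[A(z)=\chi_q(\mathrm{id})=\prod_{k=1}^n\bigl(1+e^{-z}+\cdots+e^{-(k-1)z}\bigr),\qquad
\omega_k(z)=\frac{(1-e^{-z})^k}{1-e^{-kz}}.\]
Note that $\omega_1=1$. Then
\begin{equation}\label{factor}
F_\la(z,w)=\frac{f^\la}{n!}\,A(z)A(w)Z_\la(z,w),
\end{equation}
where
\[Z_\la(z,w)=\sum_{\sigma\in S_n}\frac{\chi^\la(\sigma)}{f^\la}\prod_{\gamma\in\sigma}\omega_{|\gamma|}(z)\,\omega_{|\gamma|}(w).\]
Since $i$ denotes a degree, we write $\iota$ for $\sqrt{-1}$. The letters $x,y,\varphi,\psi$ denote real numbers.

\section{Differences of Kronecker products}

\subsection{Symmetry and the stable range}

\begin{proposition}[Symmetry]\label{sym}
We have $g_\la(i,j)=g_\la(j,i)=g_\la(N-i,N-j)$, and therefore $d_\la(i)=d_\la(N-i)$.
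\end{proposition}

\begin{proof}
The first equality is clear. From \eqref{trace} we obtain
\begin{equation}\label{dual}
q^N\chi_{1/q}(\sigma)=\operatorname{sgn}(\sigma)\,\chi_q(\sigma).
\end{equation}
Thus $R^{N-i}\cong R^i\otimes\operatorname{sgn}$, and the two signs cancel in a tensor product.
\end{proof}

\begin{proposition}[Stability]\label{stab}
If $i\le j$ and $i+j\le n/2$, then $g_\la(i-1,j+1)\le g_\la(i,j)$ for all $\la\vdash n$. If $1\le i\le n/4$, then also $d_\la(i-1)\le d_\la(i)$.
\end{proposition}

\begin{proof}
We work modulo terms of total degree greater than $n/2$. Let $Y$ be the sum of all non-constant monomials in $q,t$. By the branching rule, $s_\la[1+Y]$ is the sum of $s_\mu[Y]$ over the partitions $\mu$ with $\la_1\ge\mu_1\ge\la_2\ge\mu_2\ge\cdots$. Only those with $|\mu|\le n/2$ contribute.

If $\la_1<n/2$, there are none, and all multiplicities in the statement vanish. If $\la_1\ge n/2$, the condition $\la_1\ge\mu_1$ can be dropped. Pieri's rule then gives $s_\la[1+Y]\equiv s_{\bar\la}[Y]\sum_{m}h_m[Y]$, where $\bar\la=(\la_2,\la_3,\ldots)$. Hence \eqref{gf} is congruent to
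\[s_{\bar\la}[Y]\prod_{a,b\ge1}\frac1{1-q^at^b}=\frac1{1-qt}\;s_{\bar\la}[Y]\sum_{m\ge0}h_m[qtY].\]
Since $Y$ and $qtY$ are $GL_2$-characters, so are this series and its product with $1-qt$. Applying \eqref{gl2} to these two series gives the two assertions.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $\la\vdash n$, and let $i,j$ be integers in the interval $I=[Cn^{3/2},\,N-Cn^{3/2}]$. Then
\begin{enumerate}
\item[(a)] $g_\la(i,j)>0$ and $g_\la(i,j)^2>g_\la(i-1,j+1)\,g_\la(i+1,j-1)$;
\item[(b)] $d_\la(i)>0$ and $d_\la(i)^2>d_\la(i-1)\,d_\la(i+1)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
If $i\le j$ lie in $I$, then every $s_\la$ with $\la\vdash n$ has a strictly positive coefficient in $r_i*r_j-r_{i-1}*r_{j+1}$. If $i\in I$ and $i\le N/2$, then $d_\la(i-1)<d_\la(i)$ for all $\la\vdash n$.
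\end{corollary}

\begin{proof}
Suppose that a real sequence $a_{i-1},\ldots,a_{j+1}$ satisfies $a_{i-1}=a_{j+1}$, and that $a_m>0$ and $a_m^2>a_{m-1}a_{m+1}$ for $i\le m\le j$. If $a_{i-1}\ge a_i$, we get successively $a_i>a_{i+1}>\cdots>a_{j+1}$, a contradiction. Thus $a_{i-1}<a_i$.

By Proposition \ref{sym} and Theorem \ref{main}, this applies to $a_m=g_\la(m,i+j-m)$. With $j=N-i$, it also applies to $a_m=d_\la(m)$.
\end{proof}

Propositions \ref{sym} and \ref{stab} and Corollary \ref{cor} give the theorem of the introduction. The next example shows that the order $n^{3/2}$ in Theorem \ref{main} and Corollary \ref{cor} cannot be lowered.

\begin{example}\label{sharp}
Let $\la=(1^n)$. Each term of $s_\la[1/((1-q)(1-t))]$ is a product of $n$ distinct monomials in $q,t$. At most $n/2$ monomials have degree at most $\sqrt n-2$. By \eqref{gf}, we have $g_\la(i,j)=0$ whenever $i+j<n(\sqrt n-2)/2$.
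\end{example}

\section{A zero-free region}

\subsection{Cycle weights in the group algebra}

\begin{lemma}\label{polymer}
Let $0<\tau\le 1/(8n)$ and $u_1=1$. For every $\la\vdash n$, the polynomial
\[P_\la(u_2,\ldots,u_n)=\sum_{\sigma\in S_n}\frac{\chi^\la(\sigma)}{f^\la}\prod_{\gamma\in\sigma}u_{|\gamma|}\]
has no zeros in the polydisc $|u_k|\le\tau^{k-1}$, $2\le k\le n$. On this polydisc, the branch of its logarithm that vanishes at the origin satisfies $|\log P_\la|\le 8n^2\tau$.
\end{lemma}

\begin{proof}
Give $\CC[S_n]$ the submultiplicative norm $\|\sum a_\sigma\sigma\|=\sum|a_\sigma|$. For $T\subseteq[n]=\{1,\ldots,n\}$, let
\[U_T=\sum_{\sigma}\Bigl(\prod_{\gamma\in\sigma}u_{|\gamma|}\Bigr)\sigma,\]
where $\sigma$ runs over the permutations fixing every point outside $T$. Thus $U_\emptyset=1$. We show by induction on $|T|$ that $U_T$ is invertible and that
\begin{equation}\label{ratio}
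\bigl\|U_TU_{T\setminus v}^{-1}-1\bigr\|\le 4n\tau\le\tfrac12\qquad\text{for all } v\in T.
\end{equation}

Sorting permutations by the cycle containing $v$ gives
\[U_TU_{T\setminus v}^{-1}-1=\sum_{k\ge2}u_k\sum_{\gamma}\gamma\,U_{T\setminus\gamma}U_{T\setminus v}^{-1},\]
where $\gamma$ runs over the $k$-cycles in $T$ through $v$. There are at most $n^{k-1}$ of these. For each one, choose a chain $T\setminus\gamma=T_0\subset T_1\subset\cdots\subset T_{k-1}=T\setminus v$ that adds one point at a time. Then
\[U_{T\setminus\gamma}U_{T\setminus v}^{-1}=(U_{T_0}U_{T_1}^{-1})(U_{T_1}U_{T_2}^{-1})\cdots(U_{T_{k-2}}U_{T_{k-1}}^{-1}).\]
By induction, each factor is the inverse of an element within distance $1/2$ of $1$, so it has norm at most $2$. The left side of \eqref{ratio} is therefore at most $\sum_{k\ge2}(2n\tau)^{k-1}\le4n\tau$. In particular $U_T$ is invertible, and the induction is complete.

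The central element $U_{[n]}$ acts on $S^\la$ as the scalar $P_\la$, so $P_\la\ne0$. Let $M_m$ be the operator by which $U_{[m]}U_{[m-1]}^{-1}$ acts on $S^\la$. For an invariant inner product, $M_m-1$ has operator norm at most $4n\tau$. Hence the power series for $\log M_m$ converges and has norm at most $8n\tau$.

Since $M_n\cdots M_1$ is the scalar $P_\la$, the functions $\sum_m\tr\log M_m$ and $f^\la\log P_\la$ are both continuous logarithms of $(P_\la)^{f^\la}$. They vanish at the origin, so they are equal. This gives the bound.
\end{proof}

\subsection{Estimates near the real axis}
From now on $n$ is large, and implied constants are absolute. For real $x$, put
\[b(x)=|x|+\frac1n,\qquad D_x=\{z\in\CC:|z-x|\le b(x)/4\}.\]
By \eqref{dual}, the function $e^{Nz/2}A(z)$ is even.

\begin{lemma}\label{A}
Let $|x|\le n^{-1/2}$ and $b=b(x)$. There are absolute constants $c_0,C_0>0$ such that the following hold.
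\begin{enumerate}
\item[(i)] On $D_x$ we have $A(z)\neq0$ and $|(\log A)''(z)|\le C_0n/b^2$. For $2\le k\le n$, the function $\omega_k$ is holomorphic on $D_x$, and $|\omega_k(z)|\le(C_0b)^{k-1}$ there.
\item[(ii)] $(\log A)''(x)\ge c_0n/b^2$.
\item[(iii)] For every $\delta>0$ there is $c_\delta\in(0,1]$, depending only on $\delta$, such that $|A(x+\iota\varphi)|\le e^{-c_\delta n}A(x)$ for $\delta b\le|\varphi|\le\pi$.
\item[(iv)] If $x>0$, then $A(x)\ge(e^2b)^{-n}$ and $-(\log A)'(x)\le n/x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have
\[(\log A)''(z)=\sum_{k=1}^n\left(\frac1{4\sinh^2(z/2)}-\frac{k^2}{4\sinh^2(kz/2)}\right),\]
and $|1-e^{-z}|\le2|z|\le4b$ on $D_x$.

Suppose first that $|x|\le1/n$. Then $|kz|\le3/2$ for $k\le n$. On the disc $|u|\le 3/2$, the function $(1-e^{-u})/u$ is bounded away from zero and $1/(4\sinh^2(u/2))-1/u^2$ is bounded. Hence $A(z)\ne0$, each summand above is $O(n^2)=O(b^{-2})$, and $|1-e^{-kz}|$ is at least a constant times $|z|$.

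If $|x|>1/n$, then $|\re z|\ge|x|/2\ge b/4$. Hence $2|\sinh(kz/2)|\ge kb/4$ and $|1-e^{-kz}|\ge b/8$. In both cases the assertions follow.

(ii) We may assume $x\ge0$. Let $\pi_k$ be the probability distribution on $\{0,\ldots,k-1\}$ with $\pi_k(l)$ proportional to $e^{-lx}$. Its normalizing constant is at most $\min(n,2/x)\le4/b$. Put $m=\lfloor1/(2b)\rfloor$, so that $2\le 1/(3b)\le m\le n/2$. If $k\ge n/2$ and $0\le l<m$, then
\[\pi_k(l)\ge b/8\ge1/(24m).\]
So $\pi_k$ is a mixture in which the uniform distribution on $\{0,\ldots,m-1\}$ has weight $1/24$. Its variance is therefore at least $(m^2-1)/288$. Finally, $(\log A)''(x)$ is the sum of the variances of $\pi_1,\ldots,\pi_n$.

(iii) Again assume $x\ge0$. The ratio $|A(x+\iota\varphi)|/A(x)$ is the product of the absolute values of the characteristic functions of the $\pi_k$ at $\varphi$. For $k\ge n/2$, the mixture in (ii) bounds the $k$-th factor by
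\[\frac{23}{24}+\frac1{24}\left|\frac{\sin(m\varphi/2)}{m\sin(\varphi/2)}\right|.\]
As $m\ge2$ and $\delta/(3m)\le|\varphi|\le\pi$, this is bounded away from $1$ in terms of $\delta$.

(iv) The $k$-th factor of $A(x)$ is at least $e^{-1}\min(k,1/x)\ge k/(enb)$, and $n!\ge(n/e)^n$. Also $-(\log A)'(x)$ is the sum of the means of the $\pi_k$, and each mean is at most $1/(e^x-1)\le1/x$.
\end{proof}

\begin{proposition}\label{zerofree}
There are absolute constants $\ep_0,C_1>0$ with the following property. Let $0<\ep\le\ep_0$, $n\ge\ep^{-2}$ and $|x|,|y|\le\ep/\sqrt n$. Then, for every $\la\vdash n$, the function $Z_\la$ has a holomorphic logarithm on $D_x\times D_y$, which is real at real points, and
\[|\log Z_\la(z,w)|\le C_1n^2\,b(x)b(y)\le4C_1\ep^2n.\]
\end{proposition}

\begin{proof}
We have $b(x),b(y)\le2\ep/\sqrt n$. Apply Lemma \ref{polymer} with $u_k=\omega_k(z)\omega_k(w)$ and $\tau=C_0^2\,b(x)b(y)$, using Lemma \ref{A}(i).
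\end{proof}

\section{Decay away from the real axis}

For $q=e^{-z}$, put
\[B(z)=\sum_{\sigma\in S_n}|\chi_q(\sigma)|^2=n!\,F_{(n)}(z,\bar z).\]
Since $|\chi^\la(\sigma)|\le f^\la$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
|F_\la(z,w)|\le\frac{f^\la}{n!}\sqrt{B(z)B(w)}.
\end{equation}
The coefficients in \eqref{gf} are non-negative, so
\begin{equation}\label{triv}
B(x+\iota\varphi)\le B(x)=A(x)^2Z_{(n)}(x,x).
\end{equation}

\begin{proposition}\label{minor}
For every $\delta\in(0,1]$ there are $c,\ep_1>0$ such that, for all sufficiently large $n$,
\[B(x+\iota\varphi)\le e^{-cn}A(x)^2\]
whenever $|x|\le\ep_1/\sqrt n$ and $\delta\, b(x)\le|\varphi|\le\pi$.
\end{proposition}

\begin{proof}
Let $c'=c_{\delta/4}$ be the constant from Lemma \ref{A}(iii). Let $\kappa\in(0,\delta/8]$ be a constant, to be chosen below in terms of $\delta$. Write $z=x+\iota\varphi$ and $b=b(x)$.\medskip

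\noindent Case (I): $|x|\ge\kappa/n$. We prove the bound with $c=c'$ on the larger range $\delta b/4\le|\varphi|\le\pi$. By \eqref{dual}, we may assume $x>0$. By \eqref{trace} and the exponential formula,
\[B(z)=|(q)_n|^2\;n!\,[u^n]\exp\Bigl(\sum_{k\ge1}\frac{u^k}{k\,|1-q^k|^2}\Bigr).\]
Let $s=\min(|1-q|,\,41b)$. We use $|1-q|\ge s$, and $|1-q^k|\ge x/2$ for $k\ge2$. The series has non-negative coefficients, so we can bound the coefficient of $u^n$ by evaluating at $u=ns^2$. This value is at most $1/2$ if $\ep_1$ is small, and then $\sum_{k\ge2}u^k/k\le u^2$. Since $n!\le e\sqrt n\,(n/e)^n$, we obtain
\begin{equation}\label{Bbound}
B(z)\le e\sqrt n\,\left(\frac{|(q)_n|}{s^n}\right)^{2}\exp\left(\frac{4\cdot41^4\,n^2b^4}{x^2}\right).
\end{equation}

If $s=|1-q|$, then $|(q)_n|/s^n=|A(z)|\le e^{-c'n}A(x)$. If $s=41b$, then Lemma \ref{A}(iv) gives
\[|(q)_n|/s^n\le\bigl(2/(41b)\bigr)^n\le(2e^2/41)^nA(x)\le e^{-n}A(x)\le e^{-c'n}A(x).\]
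Considering $x\ge1/n$ and $x<1/n$ separately, we also find
\[n^2b^4/x^2\le16\max(\ep_1^2n,\ \kappa^{-2}).\]
Choose $\ep_1$ small in terms of $c'$. Then \eqref{Bbound} gives $B(z)\le e^{-c'n}A(x)^2$ for large $n$. Only the threshold for $n$ depends on $\kappa$.\medskip

\noindent Case (II): $|x|<\kappa/n$. Since $B$ is a sum of squared absolute values of entire functions, the function
\[v(z')=\log B(z')+N\re z'-2\log n!\]
is subharmonic. The real function $a(x')=2\log A(x')+Nx'-2\log n!$ is even and convex, and $a(0)=0$. By Lemma \ref{A}(i), we have $0\le a(x')=O(\kappa^2n)$ for $|x'|\le5\kappa/n$.

Consider a point $z'=x'+\iota\varphi'$ on the circle $|z'-z|=4\kappa/n$. Then $|x'|\le5\kappa/n$ and $b(x')\le2/n$. By \eqref{triv} and Proposition \ref{zerofree},
\[v(z')\le O(\kappa^2n)+O(1).\]
Moreover, the distance from $\varphi'$ to $2\pi\mathbb Z$ is at least $\delta/(2n)\ge\delta\, b(x')/4$. On at least two thirds of the circle we have $|x'|\ge\kappa/n$, and there Case (I) gives $v(z')\le-c'n+O(\kappa^2n)$. Averaging over the circle,
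\[\log\frac{B(z)}{A(x)^2}=v(z)-a(x)\le v(z)\le-\tfrac23c'n+O(\kappa^2n)+O(1).\]
Take $\kappa$ small in terms of $c'$. The proposition then holds with $c=c'/2$.
\end{proof}

\section{Proof of the main theorem}

Let $\ep>0$ be a small absolute constant, which is fixed in section \ref{gauss}. Put $x_0=\ep/\sqrt n$ and $\eta=4C_1\ep^2$. We prove Theorem \ref{main} with $C=3/\ep$ for all $n$ above an absolute threshold. This suffices, because increasing $C$ makes $I$ empty for the remaining $n$. All estimates below are uniform in $\la$, $i$ and $j$.

\subsection{The saddle point}
Minimize the convex function
\[G(x,y)=\log F_\la(x,y)+ix+jy\]
on the square $|x|,|y|\le x_0$. By Proposition \ref{zerofree} and Cauchy's estimate, $|\partial_x\log Z_\la|\le4\eta n/b(x)$ on this square. Assume $\eta\le1/4$. On the side $x=x_0$, \eqref{factor} and Lemma \ref{A}(iv) give
\[\partial_xG\ge i-2n/x_0>0.\]
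Since $(\log A)'(-x)=-N-(\log A)'(x)$, on the side $x=-x_0$ we get $\partial_xG\le i-N+2n/x_0<0$. The same holds for $y$.

Hence the minimum is attained at an interior point $(x,y)$, where $\nabla G=0$. If $i=j$, symmetry and convexity allow us to take $x=y$, and we do so. Write $b_1=b(x)$ and $b_2=b(y)$.

For $\theta=(\varphi,\psi)\in[-\pi,\pi]^2$, let
\[E(\theta)=\frac{F_\la(x+\iota\varphi,\,y+\iota\psi)}{F_\la(x,y)}\,e^{\iota(i\varphi+j\psi)}.\]
By Fourier inversion, for all integers $k,l$,
\begin{equation}\label{inv}
\int E(\theta)\,e^{\iota(k\varphi+l\psi)}\,d\theta
=\frac{4\pi^2\,e^{-(i+k)x-(j+l)y}}{F_\la(x,y)}\;g_\la(i+k,j+l).
\end{equation}

\subsection{The Gaussian approximation}\label{gauss}
By \eqref{factor}, Lemma \ref{A}(i) and Proposition \ref{zerofree}, the function
\[\Psi(\zeta)=\frac1n\bigl(G(x+b_1\zeta_1,\,y+b_2\zeta_2)-G(x,y)\bigr)\]
extends holomorphically to $|\zeta_1|,|\zeta_2|\le1/4$. It vanishes at $0$ together with its gradient.

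On $|\zeta_1|,|\zeta_2|\le1/8$, the two factors $A$ contribute $O(1)$ to the second derivatives of $\Psi$. By Cauchy's estimate, $Z_\la$ contributes $O(\eta)$. At $\zeta=0$ the first contribution is a diagonal matrix with entries at least $c_0$, by Lemma \ref{A}(ii). So, for small $\ep$, the Hessian $Q$ of $\Psi$ at $0$ is a real symmetric matrix whose eigenvalues lie between $c_0/2$ and an absolute constant.

One more application of Cauchy's estimate gives
\[\Psi(\zeta)=\tfrac12\zeta^TQ\zeta+O(|\zeta|^3)\qquad\text{for }|\zeta_1|,|\zeta_2|\le1/16,\]
with a constant independent of $\ep$. Fix an absolute $\delta\in(0,1/16]$ such that the error term is at most $c_0|\zeta|^2/8$ when $|\zeta_1|,|\zeta_2|\le\delta$.

Let $\mathcal B$ be the box $|\varphi|\le\delta b_1$, $|\psi|\le\delta b_2$, and substitute
\[\varphi=b_1\xi_1/\sqrt n,\qquad\psi=b_2\xi_2/\sqrt n.\]
On $\mathcal B$ we have $E(\theta)=\exp\bigl(n\Psi(\iota\xi/\sqrt n)\bigr)$, and therefore
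\begin{equation}\label{major}
E(\theta)=\exp\Bigl(-\tfrac12\xi^TQ\xi+O\bigl(|\xi|^3/\sqrt n\bigr)\Bigr),\qquad
|E(\theta)|\le e^{-c_0|\xi|^2/8}.
\end{equation}

Let $c$ and $\ep_1$ be given by Proposition \ref{minor} for this $\delta$. We now fix $\ep\le\min(\ep_0,\ep_1)$ so small that the preceding requirements hold and $\eta\le c/6$. Outside $\mathcal B$, Proposition \ref{minor} applies to one of the two factors in \eqref{cs}, and \eqref{triv} applies to the other. Using \eqref{factor} and Proposition \ref{zerofree}, we get
\begin{equation}\label{outside}
|E(\theta)|\le e^{-cn/2}\,e^{\eta n/2}\,e^{\eta n}\le e^{-cn/4}\qquad\text{for }\theta\notin\mathcal B.
\end{equation}

\subsection{The two inequalities}
For part (a), put $K(\theta)=1$ and $\ell(\theta)=\varphi-\psi$. For part (b), take $j=i$ and put $K(\theta)=1-\cos(\varphi-\psi)$ and $\ell(\theta)=\varphi+\psi$. In both cases let
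\[J_m=\int E(\theta)K(\theta)\,e^{\iota m\ell(\theta)}\,d\theta\qquad(m=-1,0,1).\]
By \eqref{inv}, there are $\alpha,\rho>0$ such that $J_m=\alpha\rho^m g_\la(i+m,j-m)$ in case (a), and $J_m=\alpha\rho^m d_\la(i+m)$ in case (b). In case (b) this uses $x=y$ and the symmetry of $g_\la$. So it remains to show that $J_0>0$ and $J_0^2-J_1J_{-1}>0$.

Symmetrizing in the two variables of integration gives
\begin{equation}\label{double}
J_0^2-J_1J_{-1}=\iint E(\theta)E(\theta')K(\theta)K(\theta')\bigl(1-\cos\ell(\theta-\theta')\bigr)\,d\theta\,d\theta'.
\end{equation}
Let $\beta=\sqrt{(b_1^2+b_2^2)/n}$, so that $n^{-3/2}\le\beta=O(1/n)$. Then $\ell(\theta)=\beta\,\mathbf a\cdot\xi$ and $\varphi-\psi=\beta\,\mathbf a'\cdot\xi$ for unit vectors $\mathbf a,\mathbf a'\in\mathbb R^2$. Put
\[(\nu,\,K_0(\xi))=\begin{cases}(b_1b_2/n,\ 1)&\text{in case (a),}\\[2pt]
\bigl(\beta^2b_1b_2/n,\ \tfrac12(\mathbf a'\cdot\xi)^2\bigr)&\text{in case (b).}\end{cases}\]

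Both $\nu$ and $\nu^2\beta^2$ are at least $n^{-15}$. After division by these quantities, \eqref{outside} shows that the regions where $\theta$ or $\theta'$ lies outside $\mathcal B$ contribute $o(1)$.

Inside $\mathcal B$ we use \eqref{major}. For real $h$, the quantity $(1-\cos\beta h)/\beta^2$ lies between $0$ and $h^2/2$, and it tends to $h^2/2$ uniformly for bounded $h$. So the rescaled integrands approach their Gaussian approximations uniformly on bounded sets, and they are dominated by a fixed polynomial times a fixed Gaussian. Therefore
\[\frac{J_0}{\nu}=\int_{\mathbb R^2}e^{-\frac12\xi^TQ\xi}K_0(\xi)\,d\xi+o(1),\]
and, by \eqref{double},
\begin{multline*}
\frac{J_0^2-J_1J_{-1}}{\nu^2\beta^2}\\
=\frac12\iint e^{-\frac12\xi^TQ\xi-\frac12\xi'^TQ\xi'}K_0(\xi)K_0(\xi')\bigl(\mathbf a\cdot(\xi-\xi')\bigr)^2\,d\xi\,d\xi'+o(1).
\end{multline*}

Both integrals are positive and continuous in $(Q,\mathbf a,\mathbf a')$, and this triple ranges over a fixed compact set. Hence they are bounded below by a positive absolute constant. For large $n$ we conclude that $J_0>0$ and $J_0^2>J_1J_{-1}$. This proves Theorem \ref{main}.\qed

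\section{Final Remarks}

Our results leave Gui's conjecture open for $n/4<\min(i,N-i)<Cn^{3/2}$. We have not tried to compute $C$.

Example \ref{sharp} shows that the remaining range is different in nature. The proof of Theorem \ref{main} treats all $\la$ alike and produces strict inequalities. Below order $n^{3/2}$ some multiplicities vanish, so no argument with both of these features can succeed there.

Proposition \ref{stab} suggests a stronger form of the conjecture, namely that the polynomial \eqref{gf} is a $GL_2$-character for every $\la$. This is equivalent to the Schur-positivity of $r_i*r_j-r_{i-1}*r_{j+1}$ for all $i\le j$. By Corollary \ref{cor}, that positivity holds for a proportion $1-O(n^{-1/2})$ of the pairs $0\le i\le j\le N$.

\end{document}
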